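# Approximate roots and the null-controllability of reaction–diffusion cascades with odd coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le Balc'h and Takahashi proved that a cascade of two semilinear heat equations, coupled through an odd power, is locally null-controllable by one internal control. We give a short proof. Its only input from control theory is the classical bound $e^{C/\tau}$ on the cost of $L^2$ null controls for the linear heat equation. Instead of constructing a control that has a regular root, we take a smooth approximate root of an ordinary control and correct the error on the next time interval. The resulting controls are smooth and compactly supported, and their size has the optimal exponent. The argument extends to cascades of any length.

## 1. Results and background

Let $\Omega\subset\mathbb R^d$ be a bounded connected open set of class $C^2$, let $\omega\subset\Omega$ be open and nonempty, and let $T>0$. All equations carry homogeneous Dirichlet conditions. Solutions are weak solutions in
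$$\mathcal W=L^2(0,T;H^1_0(\Omega))\cap H^1(0,T;H^{-1}(\Omega))\cap L^\infty((0,T)\times\Omega),$$
or in the corresponding space on a subinterval. We write $\|\cdot\|$ for the $L^\infty$ norm, in space or in space-time. The norms $\|\cdot\|_{C^m}$ include derivatives in both $t$ and $x$. Odd roots are real roots.

Let $\nu_1,\nu_2>0$, and let $f_1,f_2\in C^\infty(\mathbb R)$ vanish at $0$. Consider
$$
\begin{cases}
\partial_ty_1-\nu_1\Delta y_1=f_1(y_1)+h1_\omega,\\
\partial_ty_2-\nu_2\Delta y_2=f_2(y_2)+b\,y_1^N,
\end{cases}
\qquad (y_1,y_2)(0)=(y_1^0,y_2^0).\tag{1}
$$

**Theorem 1.** *Let $b\neq0$ and let $N\ge1$ be odd. There are constants $\delta>0$ and $C_m$ with the following property. If $\|y_1^0\|+\|y_2^0\|\le\delta$, there is $h\in C_c^\infty((0,T)\times\omega)$ such that (1) has a unique solution in $\mathcal W^2$, this solution vanishes at time $T$, and*
$$\|h\|_{C^m}\le C_m\big(\|y_1^0\|+\|y_2^0\|^{1/N}\big)\qquad(m\ge0).$$

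For $N\geq3$, the linearization of (1) at zero is not controllable. The heart of the matter is the following scalar statement.

**Theorem 2.** *Let $\nu>0$, let $f\in C^\infty(\mathbb R)$ vanish at $0$, and let $N\geq1$ be odd. There are constants $\delta>0$, $C$ and $C_m$ with the following property. If $\|y^0\|\le\delta$, there is $v\in C_c^\infty((0,T)\times\omega)$ such that*
$$\partial_ty-\nu\Delta y=f(y)+v^N,\qquad y(0)=y^0,\tag{2}$$
*has a solution $y\in\mathcal W$ with*
$$y(T)=0,\qquad \|y\|_{\mathcal W}\le C\|y^0\|,\qquad \|v\|_{C^m}\le C_m\|y^0\|^{1/N}\quad(m\ge0).$$

### Previous results

The case of linear coupling goes back to de Teresa [dT].

Coron, Guerrero and Rosier [CGR] treated $N=3$ with $f_2$ linear, by the return method. They also allow $f_1$ to depend on $y_2$, which we do not. Coron and Guilleron [CG] treated three equations with two cubic couplings. Both proofs rest on delicate constructions of compactly supported trajectories.

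Le Balc'h [LB] treated every odd $N$ for the pure power system. He used an $L^p$ Carleman estimate and a duality method to produce controls with regular roots.

Le Balc'h and Takahashi [LT, Theorems 1.1 and 1.2] proved Theorems 1 and 2 for power nonlinearities, with $h\in L^p$ and with $v$ in a parabolic Sobolev space. Theirs is the only proof of these theorems that I know of. Starting from the $L^2$ Carleman estimate, it needs:

1. a weighted $L^p$ observability inequality, obtained by bootstrapping maximal regularity;
2. a minimization problem in a weighted Banach space;
3. a second bootstrap, for the controlled state;
4. continuity and compactness of a nonlinear control map, followed by Schauder's theorem.

### What is new

The proof in Sections 3 and 4 uses none of these four steps, and it does not use the return method. The new observation is that *an exact regular root is never needed*.

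We cut the root of a control off where the control is smaller than $\varepsilon$. This makes an error of at most $\varepsilon$, and each derivative costs only a power of the ratio between the size of the control and $\varepsilon$. On the $k$-th time interval, of length about $k^{-2}$, we reduce the state to size $e^{-k^3}$. Every loss is then at most $e^{Ck^2}$, which is negligible.

The other ingredients have antecedents:

- The reduction of Theorem 1 to Theorem 2 is that of [LB, LT].
- Lemma 3 uses the cut-off device of Bodart, González-Burgos and Pérez-García [BGP].
- Iteration on shrinking time intervals comes from Lebeau and Robbiano [LR] and, for nonlinear problems, from Liu, Takahashi and Tucsnak [LTT]. Marbach [M, §3.3] gives a direct version, with one linear step on each interval. These nonlinear results assume a controllable linearization, which neither (1) nor (2) has for $N\ge3$.
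- Paying for a regularization by rapid convergence is the familiar principle of Nash–Moser schemes.

Section 5 checks that the statements of [LT] follow in full, and shows that the exponent $1/N$ is optimal. Section 6 treats cascades of any length with arbitrary odd exponents, and in particular proves a conjecture stated in [CG]. Neither section is needed for Theorems 1 and 2.

## 2. Three classical facts

Constants may depend on $\Omega,\omega,T$ and the equations, and $C_m$ also on $m$. They never depend on the initial data, or on the length $\tau\le T$ of the time interval in use. Write $L=\partial_t-\nu\Delta-a$, where $\nu>0$ and $a\in\mathbb R$.

**F1 (well-posedness).** Let $f$ be globally Lipschitz, with $f(0)=0$. For bounded initial data and bounded $g$, the equation $\partial_ty-\nu\Delta y=f(y)+g$ has a unique solution in $\mathcal W$. Two such solutions satisfy
$$\|y-\tilde y\|\le M\big(\|y(0)-\tilde y(0)\|+\|g-\tilde g\|\big),\qquad \|y\|_{\mathcal W}\le M\big(\|y(0)\|+\|g\|\big).$$
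The constant $M$ depends on $f$ only through its Lipschitz constant. These bounds follow from the maximum principle, Gronwall's lemma and the energy estimate. Solutions are continuous in time with values in $L^2(\Omega)$, so their $L^\infty$ bounds hold at every time.

**F2 (interior regularity [E, §2.3.3]).** Let $0<\sigma\le1$ and $Q=(t-\sigma^2,t+\sigma^2)\times B(x,\sigma)$. If $w\in L^2(Q)$ and $Lw=0$ in $Q$, then $w$ is smooth in $Q$. Its derivatives of order at most $m$ at $(t,x)$ are bounded by $C_m\sigma^{-2m-d-2}\|w\|_{L^2(Q)}$.

**F3 (cost of linear null controls [FI, FZ]).** Let $\omega_0\subset\Omega$ be open and nonempty. There is $C$ such that, for $0<\tau\le T$ and $z^0\in L^2(\Omega)$, some $U$ with
$$\|U\|_{L^2((0,\tau)\times\omega_0)}\le e^{C/\tau}\|z^0\|_{L^2(\Omega)}$$
steers the solution of $LZ=U1_{\omega_0}$ from $Z(0)=z^0$ to $Z(\tau)=0$.

F2 and F3 are usually stated for $\partial_t-\Delta$. The versions above follow by rescaling time and multiplying by $e^{at}$. F3 is the standard corollary of the $L^2$ Carleman estimate from which [LT] starts.

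## 3. Two lemmas

Fix an open ball $B$ with $\overline B\subset\omega$.

**Lemma 3 (smooth linear controls).** *For $0<\tau\le T$ and $z^0\in L^\infty(\Omega)$, there are $u\in C_c^\infty((0,\tau)\times B)$ and a solution of $Lz=u$ with $z(0)=z^0$, $z(\tau)=0$ and*
$$\|z\|+\|u\|_{C^m}\le e^{C_m/\tau}\|z^0\|\qquad(m\ge0).$$

*Proof.* Fix a smaller ball $\omega_0$ and a function $\chi\in C_c^\infty(B)$ equal to $1$ near $\overline{\omega_0}$. Let $\theta(t)=\Theta(t/\tau)$, where $\Theta$ is a fixed smooth function equal to $1$ on $(-\infty,1/3]$ and to $0$ on $[2/3,\infty)$.

Let $Y$ solve $LY=0$ with $Y(0)=z^0$. Let $Z$ equal $Y$ on $[0,\tau/3]$, be steered to zero by F3 on $[\tau/3,2\tau/3]$, and vanish afterwards. By the energy estimate, the space-time $L^2$ norms of $Y$ and $Z$ are at most $e^{C/\tau}\|z^0\|$. Set
$$z=(1-\chi)Z+\chi\theta Y.$$
Then $z(0)=z^0$ and $z(\tau)=0$. Since $(1-\chi)LZ=0$,
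$$u:=Lz=\chi\theta'Y+2\nu\nabla\chi\cdot\nabla(Z-\theta Y)+\nu(\Delta\chi)(Z-\theta Y).$$
This function is supported in $[\tau/3,2\tau/3]\times\operatorname{supp}\chi$.

We have $LY=0$ everywhere, and $LZ=0$ for $x$ in a fixed neighbourhood of $\operatorname{supp}\nabla\chi$. Apply F2 with $\sigma=c\sqrt\tau$, for a small fixed $c>0$. It shows that $u$ is smooth and obeys the stated bound, because constants and powers of $1/\tau$ are absorbed in $e^{C_m/\tau}$. The bound on $z$ follows from F1. ∎

Fix $\beta\in C^\infty(\mathbb R;[0,1])$ with $\beta=0$ near $0$ and $\beta(s)=1$ for $|s|\ge1$. For odd $N$ and $\varepsilon>0$, define the *approximate root*
$$R_\varepsilon u=\beta(u/\varepsilon)\,u^{1/N}.$$

**Lemma 4 (approximate roots).** *If $u$ is smooth and compactly supported, then $R_\varepsilon u$ is smooth and supported in $\operatorname{supp}u$, and*
$$\|(R_\varepsilon u)^N-u\|\le\varepsilon,\qquad \|R_\varepsilon u\|_{C^m}\le C_m\,\varepsilon^{1/N}\big(1+\|u\|_{C^m}/\varepsilon\big)^{m+1}.$$

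*Proof.* The error $(\beta(u/\varepsilon)^N-1)u$ vanishes where $|u|\ge\varepsilon$, and has modulus at most $|u|$ elsewhere.

Next, $R_\varepsilon u=\varepsilon^{1/N}\phi(u/\varepsilon)$ with $\phi(s)=\beta(s)s^{1/N}$. The function $\phi$ is smooth, $|\phi(s)|\le1+|s|$, and all its derivatives of positive order are bounded. The chain rule gives the second estimate. ∎

## 4. Proofs of the main theorems

### Proof of Theorem 2

Multiply $f$ by a smooth compactly supported function equal to $1$ on $[-1,1]$. This is harmless: the solution we construct satisfies $\|y\|\le C\delta$, which is at most $1$ for small $\delta$. Now $f$ is globally Lipschitz. With $a=f'(0)$, there is $K>0$ such that
$$|f(s)-as|\le Ks^2\qquad(s\in\mathbb R).$$
Let $M$ be the constant of F1 for this $f$.

Let $r=\|y^0\|$, which we may assume positive. Define
$$t_0=0,\qquad t_k=t_{k-1}+\frac{T}{2k^2}\quad(k\geq1),\qquad r_k=re^{-k^3}\quad(k\geq0).\tag{3}$$
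Then $t_k\uparrow t_*=\pi^2T/12<T$, and $r_{k-1}\le e^{3k^2}r_k$. We construct the control on $I_k=(t_{k-1},t_k)$, by induction on $k$, so that
$$\|y(t_k)\|\le r_k.\tag{4}$$

**The inductive step.** Inequality (4) holds for $k=0$. Suppose it holds for $k-1$. Lemma 3 gives $u_k\in C_c^\infty(I_k\times B)$ and a solution of $Lz_k=u_k$ going from $y(t_{k-1})$ to $0$. Since $|I_k|=T/(2k^2)$ and $r_{k-1}\le e^{3k^2}r_k$, we have
$$\|z_k\|+\|u_k\|_{C^m}\le e^{A_mk^2}r_k,\tag{5}$$
with constants $A_m$ independent of $k$ and $r$. On $I_k$, solve (2) with the control
$$v_k=R_{\varepsilon_k}u_k,\qquad \varepsilon_k=\frac{r_k}{2M}.$$

The function $z_k$ solves the same semilinear equation as $y$, from the same initial state, but with source $u_k+az_k-f(z_k)$ instead of $v_k^N$. Since $z_k(t_k)=0$, F1, Lemma 4 and (5) give
$$\|y(t_k)\|\le M\big(\varepsilon_k+K\|z_k\|^2\big)\le\Big(\frac12+MKr\,e^{2A_0k^2-k^3}\Big)r_k.$$
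The sequence $e^{2A_0k^2-k^3}$ is bounded. So there is $\delta>0$, independent of $k$, such that the last bracket is at most $1$ whenever $r\le\delta$. This proves (4).

**Convergence.** Extend each $v_k$ by zero. By Lemma 4 and (5),
$$\|v_k\|_{C^m}\le r^{1/N}\,e^{C_mk^2-k^3/N}.$$
Hence $v=\sum_{k\geq1}v_k$ converges in every $C^m$, and $\|v\|_{C^m}\le C_mr^{1/N}$ with new constants. Its support lies in $\operatorname{supp}v_1\cup([t_1,t_*]\times\overline B)$, a compact subset of $(0,T)\times\omega$.

By F1, equation (2) with this $v$ has a solution on $[0,T]$, and
$$\|y\|_{\mathcal W}\le M(r+\|v\|^N)\le Cr.$$
By uniqueness, this solution agrees on $[0,t_*)$ with the one constructed above. Inequality (4) and continuity in $L^2$ give $y(t_*)=0$. Since $v=0$ after $t_*$, we get $y(T)=0$. ∎

### Proof of Theorem 1

Cut off $f_1$ and $f_2$ as above. Put $\rho=\|y_1^0\|+\|y_2^0\|^{1/N}$, which is as small as we wish when $\delta$ is small.

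On $[0,T/2]$, apply Theorem 2 with exponent $1$ to the first equation. We obtain $h\in C_c^\infty((0,T/2)\times\omega)$ with
$$\|h\|_{C^m}\le C_m\rho,\qquad \|y_1\|\le C\rho,\qquad y_1(T/2)=0.$$
By F1, the second equation has a solution on this interval, and $\|y_2\|\le C\rho^N$.

On $[T/2,T]$, apply Theorem 2 with $\nu_2$, $f_2$, exponent $N$ and initial state $y_2(T/2)$. We obtain $v\in C_c^\infty((T/2,T)\times\omega)$ and a continuation of $y_2$ with
$$\|v\|_{C^m}\le C_m\rho,\qquad \|y_2\|\le C\rho^N,\qquad y_2(T)=0.$$
On this interval, define
$$y_1=b^{-1/N}v,\qquad h=\partial_ty_1-\nu_1\Delta y_1-f_1(y_1).$$
Both equations of (1) then hold, and $y_1(T/2)=y_1(T)=0$. Since $f_1(0)=0$, we have $h\in C_c^\infty((T/2,T)\times\omega)$ and $\|h\|_{C^m}\le C_m\rho$.

The two pieces agree at $T/2$, so they form a solution in $\mathcal W^2$. For small $\delta$ both components are bounded by $1$, and the cut-offs are inactive. For uniqueness, cut off the $f_j$ outside the ranges of two given bounded solutions, and apply F1 to one equation after the other. ∎

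## 5. The statements of Le Balc'h and Takahashi

**Theorem 1.1 of [LT]** concerns (1) with $f_1(s)=a_{11}s^{N_1}$, $f_2(s)=a_{22}s^{N_3}$, $b=a_{21}\ne0$ and $N=N_2$ odd. Let $p\in((d+2)/2,\infty]$, with $p\ge2$ if $d=1$. The theorem asserts that there is a radius $\delta>0$ such that all data of size at most $\delta$ can be steered to zero with $\|h\|_{L^p}\le C\delta$.

Take $\delta\le1$ in Theorem 1. We get one control that serves for all $p$, including $p=\infty$, and
$$\|h\|_{L^p}\le C'\delta^{1/N}=C\delta.$$
Here $\delta$, and therefore $C=C'\delta^{1/N-1}$, depends only on the fixed data of the problem. This is the stated result.

For $N\geq3$, that bound must be read with $\delta$ fixed: no bound $C\delta$ can hold uniformly as $\delta\to0$. Indeed, the exponent in Theorem 1 is optimal.

**Proposition 5.** *Let $p$ be as above, and let $\varphi$ be a first Dirichlet eigenfunction, with $-\Delta\varphi=\gamma\varphi$. There is $c>0$ such that, for small $r>0$, every control steering (1) from $(0,r\varphi)$ to zero satisfies $\|h\|_{L^p}\ge c\,r^{1/N}$.*

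*Proof.* We may assume that $\eta:=\|h\|_{L^p}\le r^{1/N}$. First solve (1) with $f_1,f_2$ cut off. The heat semigroup maps $L^p$ to $L^\infty$ with norm at most $Ct^{-d/(2p)}$, and this function belongs to $L^{p'}(0,T)$. Duhamel's formula and Gronwall's lemma therefore give $\|y_1\|\le C\eta$. Then F1 gives $\|y_2\|\le Cr$. For small $r$ the cut-offs are inactive, so this is the solution of (1).

Test the second equation against $\psi=e^{(\nu_2\gamma-f_2'(0))t}\varphi$. Since $y_2(T)=0$,
$$-r\int_\Omega\varphi^2=\int_0^T\!\!\int_\Omega\big(by_1^N+f_2(y_2)-f_2'(0)y_2\big)\psi .$$
Thus $r\le C(\eta^N+r^2)$, which proves the claim for small $r$. ∎

**Theorem 1.2 of [LT]** concerns $\partial_ty-\Delta y=y^\ell+h\chi_\omega$, where $\chi_\omega\not\equiv0$ is a smooth cut-off supported in $\omega$. For a given odd $N$ and small data, it provides a null control with $\|h\|+\|y\|_{\mathcal W}\le C\|y^0\|$. The root $h^{1/N}$ is required to vanish at $t=0$ and $t=T$, and to lie in $L^p(0,T;W^{2,p})\cap W^{1,p}(0,T;L^p)$.

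To obtain this, apply Theorem 2 with $\omega$ replaced by a ball on which $|\chi_\omega|$ is bounded below, and take $h=v^N/\chi_\omega$, extended by zero. Its root $v\chi_\omega^{-1/N}$ is smooth and compactly supported, so all the conditions hold.

## 6. Cascades of any length

For $1\le j\le n$, let $\nu_j>0$ and $b_j\ne0$, let $N_j\geq1$ be odd, and let $f_j\in C^\infty(\mathbb R)$ vanish at $0$. Consider
$$\partial_ty_j-\nu_j\Delta y_j=f_j(y_j)+b_j\,y_{j-1}^{N_j}\qquad(1\le j\le n),\tag{6}$$
where $y_0:=h$ is the control. Write $\|y\|=\max_{1\le j\le n}\|y_j\|$.

**Theorem 6.** *Every sufficiently small initial state in $L^\infty(\Omega)^n$ can be steered to zero at time $T$ by a control $h\in C_c^\infty((0,T)\times\omega)$. If all the $f_j$ are linear, no smallness is needed.*

For $n=3$, $\nu_j=b_j=1$, $f_j=0$ and $(N_1,N_2,N_3)=(1,3,3)$, this gives the main theorem of [CG]. Its extension to arbitrary odd $N_2,N_3$ is conjectured in [CG, Remark 4].

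We first record a stability estimate for globally Lipschitz $f_j$. Let $y$ solve (6). Let $z$ solve (6) with the same initial state and control, but with additional sources of size at most $\varepsilon\le1$. If $\|z\|\le\mu$ and $\mu\ge2$, then
$$\|y-z\|\le\mu^{\kappa}\varepsilon,\tag{7}$$
where the constant $\kappa$ depends on the $f_j$ only through their Lipschitz constants. Indeed, with $D_j=\|y_j-z_j\|$, F1 gives
$$D_1\le C\varepsilon,\qquad D_j\le C\big(\varepsilon+(\mu+D_{j-1})^{N_j-1}D_{j-1}\big),$$
and (7) follows by induction on $j$.

Put $L_j=\partial_t-\nu_j\Delta-f_j'(0)$, and consider the model system
$$L_jz_j=b_j\,z_{j-1}^{N_j}\quad(1\le j\le n),\qquad z_0:=v.\tag{8}$$

**Lemma 7.** *There are constants $C_m$ with the following property. If $0<\tau\le T$, $\lambda\ge e^{T/\tau}$ and $\|z(0)\|\le\lambda$, then for some $v\in C_c^\infty((0,\tau)\times B)$ the solution of (8) satisfies*
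$$\|z\|+\|v\|_{C^m}\le\lambda^{C_m}\quad(m\geq0),\qquad \|z(\tau)\|\le1/\lambda.$$

*Proof.* We use induction on $n$. Since $\lambda\geq e$, constants are absorbed in powers of $\lambda$. By F1, applied to each equation in turn, an input bounded by a power of $\lambda$ produces a trajectory bounded by a power of $\lambda$.

First replace $b_1v^{N_1}$ by a free input $u\in C_c^\infty((0,\tau)\times B)$. We claim that some $u$ with $\|u\|_{C^m}\le\lambda^{C_m}$ gives a final state of size at most $1/(2\lambda)$. For $n=1$, this is Lemma 3.

For $n\ge2$, use Lemma 3 to steer $z_1$ to zero at time $\tau/2$. Then $\|z(\tau/2)\|\le\lambda^A$ for a constant $A\ge2$. Since $\lambda^A\ge e^{2T/\tau}$, the induction hypothesis applies to equations $2,\dots,n$ on $(\tau/2,\tau)$, with $\lambda^A$ in place of $\lambda$. It gives a control $w\in C_c^\infty((\tau/2,\tau)\times B)$ for these equations. On this interval take $z_1=w$ and $u=L_1w$. The final state has size at most $\lambda^{-A}\le1/(2\lambda)$, which proves the claim.

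Now take $v=b_1^{-1/N_1}R_\varepsilon u$, using the approximate $N_1$-th root. Choose $\varepsilon=\lambda^{-A'}$, with the constant $A'$ so large that, by (7), the final state moves by at most $1/(2\lambda)$. Lemma 4 gives the bounds on $v$. ∎

*Proof of Theorem 6.* Cut off the $f_j$ as before. Let $q_0=1$ and $q_j=N_1\cdots N_j$. The substitution $y_j=\rho^{q_j}\tilde y_j$, for $0\le j\le n$, preserves (6), except that $f_j$ becomes
$$f_{j,\rho}(s)=\rho^{-q_j}f_j(\rho^{q_j}s).$$
This function has the same Lipschitz constant as $f_j$. For $\rho\le1$ it satisfies $|f_{j,\rho}(s)-f_j'(0)s|\le K\rho s^2$.

Take $t_k$ and $r_k$ from (3), with $r\leq1$ small, and assume that $\|y_j(0)\|\le r^{q_j}$ for $1\le j\le n$. We arrange inductively that $\|y_j(t_k)\|\le r_k^{q_j}$.

On $I_k$, rescale with $\rho=r_k$. Then
$$\|\tilde y(t_{k-1})\|\le\lambda_k:=e^{3q_nk^2},\qquad \lambda_k\ge e^{T/|I_k|}.$$
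Lemma 7 gives a control $v_k$ and a trajectory $z$ of (8) starting from $\tilde y(t_{k-1})$. This trajectory solves the rescaled system (6) up to sources of size at most $Kr_k\lambda_k^{2C_0}$.

For every fixed $C$, the sequence $e^{-k^3}\lambda_k^C$ is bounded. So, if $r$ is small enough, these sources have size at most $1$ for every $k$, and (7) shows that the control $h=r_kv_k$ gives
$$\|\tilde y(t_k)\|\le\lambda_k^{-1}+r_k\lambda_k^{C}\le1 .$$
This closes the induction.

The series $h=\sum_kr_kv_k$ converges in every $C^m$. Its sum has compact support in $(0,T)\times\omega$, and $\|h\|\le Cr$. As in Section 4, the solution vanishes from time $t_*$ on. By F1 we have $\|y_j\|\le Cr^{q_j}$, so the cut-offs are inactive for small $r$.

Finally, if the original $f_j$ are linear, the substitution is an exact symmetry of (6) for every $\rho>0$. It reduces arbitrary bounded data to small data. ∎

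## References

Theorem and remark numbers for [CG] and [LT] refer to the arXiv versions.

[BGP] O. Bodart, M. González-Burgos, R. Pérez-García, *Existence of insensitizing controls for a semilinear heat equation with a superlinear nonlinearity*, Comm. Partial Differential Equations 29 (2004), 1017–1050.

[CG] J.-M. Coron, J.-P. Guilleron, *Control of three heat equations coupled with two cubic nonlinearities*, SIAM J. Control Optim. 55 (2017), 989–1019; arXiv:1611.08158.

[CGR] J.-M. Coron, S. Guerrero, L. Rosier, *Null controllability of a parabolic system with a cubic coupling term*, SIAM J. Control Optim. 48 (2010), 5629–5653; arXiv:1002.0247.

[dT] L. de Teresa, *Insensitizing controls for a semilinear heat equation*, Comm. Partial Differential Equations 25 (2000), 39–72.

[E] L. C. Evans, *Partial Differential Equations*, 2nd ed., American Mathematical Society, 2010.

[FI] A. V. Fursikov, O. Yu. Imanuvilov, *Controllability of Evolution Equations*, Lecture Notes Series 34, Seoul National University, 1996.

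[FZ] E. Fernández-Cara, E. Zuazua, *The cost of approximate controllability for heat equations: the linear case*, Adv. Differential Equations 5 (2000), 465–514.

[LB] K. Le Balc'h, *Null-controllability of two species reaction-diffusion system with nonlinear coupling: a new duality method*, SIAM J. Control Optim. 57 (2019), 2541–2573; arXiv:1802.09187.

[LR] G. Lebeau, L. Robbiano, *Contrôle exact de l'équation de la chaleur*, Comm. Partial Differential Equations 20 (1995), 335–356.

[LT] K. Le Balc'h, T. Takahashi, *Null-controllability of cascade reaction-diffusion systems with odd coupling terms*, Ann. Math. Blaise Pascal 31 (2024), 239–271; arXiv:2212.07647.

[LTT] Y. Liu, T. Takahashi, M. Tucsnak, *Single input controllability of a simplified fluid-structure interaction model*, ESAIM Control Optim. Calc. Var. 19 (2013), 20–42.

[M] F. Marbach, *Time-iteration methods for controllability*, arXiv:2602.19272 (2026).
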